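\documentclass{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\into}{\hookrightarrow}

\begin{document}

\begin{frontmatter}

\title{One-sided ampleness from Hilbert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma$ be a finite endomorphism of a projective integral scheme $X$.
For regular $X$, Keeler and Retert proved that the bimodules defined by $\sigma$ and an invertible sheaf can be left ample only if $\sigma$ is an automorphism, while right ampleness carries no such restriction.
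We give a short proof, based on Lagrange interpolation of Hilbert polynomials.
It does not require $X$ to be regular or $\sigma$ to be flat.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $\sigma$ be a finite endomorphism of a projective scheme $X$ over a field $k$, and let $\mc{L}$ be an invertible sheaf. The twisted powers of $\mc{L}$ are
\[
\mc{L}_n=\mc{L}\otimes\sigma^*\mc{L}\otimes\dots\otimes(\sigma^{n-1})^*\mc{L}.
\]
Placing $\mc{L}_n$ on the graph of $\sigma^n$ gives an $\Oh_X$-bimodule $\mc{B}_n$. A coherent sheaf can be tensored with $\mc{B}_n$ on either side, so Serre's cohomological criterion suggests two notions of ampleness, left and right (Definition~\ref{def:ample}).

In \cite{av}, Artin and Van den Bergh introduced such ampleness for automorphisms, in order to study modules over twisted homogeneous coordinate rings. Keeler \cite{k} proved that in this setting the two notions agree. The bimodule formalism of Van den Bergh \cite{vdb} allows $\sigma$ to be any finite endomorphism.

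In \cite{kr}, Keeler and Retert found that the two notions then differ. Their main theorem \cite[Theorem~1.1]{kr} is the following statement for regular $X$. We prove it in Theorem~\ref{thm:left} and Proposition~\ref{prop:right}.

\begin{theorem}\label{thm:main}
Let $\sigma$ be a finite endomorphism of a projective integral scheme $X$, and let $\mc{L}$ be an invertible sheaf.
\begin{enumerate}
\item If $(\mc{B}_n)$ is left ample, then $\sigma$ is an automorphism.
\item If $\mc{L}$ is ample and $\sigma^*\mc{L}\cong\mc{L}^{\otimes r}$ with $r\in\ZZ$, then $(\mc{B}_n)$ is right ample.
\end{enumerate}
\end{theorem}

The difficulty lies in (1). The proof in \cite{kr}, the only earlier one we know, uses flatness of $\sigma$ and results on ample sequences of vector bundles \cite{k2} to pass to the action $P$ of $\sigma^*$ on numerical classes of divisors. Kronecker's theorem on roots of unity is used to show that $P$ has spectral radius greater than $1$ when $\sigma$ is not an automorphism. The exact growth of $P^n$ is then found from its Jordan form, Kleiman's description of the ample cone, and a Perron--Frobenius theorem for cones \cite{v}, along lines sketched in \cite[Remark~3.5]{k}.

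Our proof uses none of these steps. We look at the Hilbert polynomial $\chi_n$ of $\sigma^n_*\mc{L}_n$. Left ampleness gives $0\le\chi_{n+1}(t)\le\chi_n(1)$ for each integer $t\le0$ and all large $n$. By interpolation, the coefficients of $\chi_n$ are then $O((3/2)^n)$. But the leading coefficient is proportional to $(\deg\sigma)^n$, so $\deg\sigma=1$.

Keeler and Retert also give forms of both assertions in terms of $P$ \cite[Corollary~4.13, Proposition~4.14]{kr}. We prove these in Section~\ref{sec:num}, again without cones or Jordan forms. That section quotes standard theorems of Mumford and Fujita, and is not needed for Theorem~\ref{thm:main}. Section~\ref{sec:frob} gives an example. We do not revisit the results of \cite{kr} on noetherianity.

\section{Degree of a finite endomorphism}

All schemes and morphisms are over a field $k$, which is arbitrary. In this section $X$ is projective and integral of dimension $d$. A finite endomorphism $f$ of $X$ preserves dimension, so it is dominant. Its degree is the degree of the induced extension of function fields, and $\deg f^n=(\deg f)^n$. We record two standard facts, with proofs.

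\begin{lemma}\label{lem:hilbert}
Let $\Oh(1)$ be very ample on $X$. There is a constant $c>0$ such that, for every finite $f\colon X\to X$ and every invertible sheaf $\mc{N}$, the function $t\mapsto\chi(\mc{N}\otimes f^*\Oh(t))$ on $\ZZ$ is a polynomial of degree $d$ with leading coefficient $c\deg f$.
\end{lemma}

\begin{proof}
Recall that for a nonzero coherent sheaf $\mc{F}$, the Hilbert polynomial $\chi(\mc{F}(t))$ has degree $\dim\Supp\mc{F}$ and positive leading coefficient. Let $c$ be this coefficient for $\Oh_X$. By the projection formula, our function is the Hilbert polynomial of $\mc{E}=f_*\mc{N}$, which has generic rank $e=\deg f$. For large $a$, some $e$ global sections of $\mc{E}(a)$ form a basis at the generic point. They give an injection $\Oh(-a)^{\oplus e}\into\mc{E}$ whose cokernel is supported in dimension less than $d$. Now use additivity of $\chi$.
\end{proof}

\begin{lemma}\label{lem:degree one}
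A finite endomorphism $f$ of $X$ with $\deg f=1$ is an automorphism.
\end{lemma}

For normal $X$, the case used in \cite{kr}, this is the familiar fact that a finite birational morphism onto a normal scheme is an isomorphism. The proof below serves only to remove that hypothesis.

\begin{proof}
For a nonempty affine open $U$, put $U_n=(f^n)^{-1}(U)$ and $A_n=\Gamma(U_n,\Oh_X)$. Pullback by $f$ gives a chain $A_0\subseteq A_1\subseteq\cdots$ of finite extensions with a common fraction field. The chain lies in the integral closure of $A_0$, which is a finite $A_0$-module \cite[Theorem~I.3.9A]{h}, so it stabilizes. Thus $f$ is an isomorphism over $U_n$ for all large $n$. Let $U$ run through a finite affine cover and take a common $n$. The sets $U_n$ cover $X$, so $f$ is an isomorphism.
\end{proof}

\section{Bimodules and ampleness}

In this section we prove Theorem~\ref{thm:main}. We first put the definitions in the form we will use.

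The bimodule $\mc{B}_n$ is the sheaf $(1,\sigma^n)_*\mc{L}_n$ on $X\times X$. For a coherent sheaf $\mc{F}$ on $X$, one forms $\mc{F}\otimes\mc{B}_n$ and $\mc{B}_n\otimes\mc{F}$ by pulling $\mc{F}$ back from the first and the second factor, respectively. The results are the direct images under $(1,\sigma^n)$ of $\mc{F}\otimes\mc{L}_n$ and $\mc{L}_n\otimes(\sigma^n)^*\mc{F}$. Direct image under a finite morphism preserves cohomology, so \cite[Definition~4.1]{kr} reads as follows.

\begin{definition}\label{def:ample}
The sequence $(\mc{B}_n)$ is \emph{left ample} if every coherent sheaf $\mc{F}$ satisfies
\[
H^q(X,\mc{L}_n\otimes(\sigma^n)^*\mc{F})=0\qquad\text{for } q>0 \text{ and } n\gg0.
\]
It is \emph{right ample} if every coherent sheaf $\mc{F}$ satisfies
\[
H^q(X,\mc{F}\otimes\mc{L}_n)=0\qquad\text{for } q>0 \text{ and } n\gg0.
\]
\end{definition}

We need one fact about polynomials. Any constant strictly between $1$ and $2$ would serve in place of $3/2$.

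\begin{lemma}\label{lem:interpolation}
For each $d\ge0$ there is a set $T$ of $d+1$ nonpositive integers such that every real polynomial $g$ of degree at most $d$ satisfies
\[
|g(1)|\le\tfrac32\max_{t\in T}|g(t)|.
\]
\end{lemma}

\begin{proof}
Let $\ell_0,\dots,\ell_d$ be the Lagrange polynomials for the nodes $0,\dots,d$, and let $m$ be a positive integer. Interpolating $u\mapsto g(-mu)$ and setting $u=-1/m$ gives
\[
g(1)=\sum_{j=0}^d\ell_j(-1/m)\,g(-jm).
\]
As $m\to\infty$, the sum $\sum_j|\ell_j(-1/m)|$ tends to $\sum_j|\ell_j(0)|=1$. So $T=\{0,-m,\dots,-dm\}$ works for large $m$.
\end{proof}

\begin{theorem}\label{thm:left}
Let $\sigma$ be a finite endomorphism of a projective integral scheme $X$, and let $\mc{L}$ be invertible. If $(\mc{B}_n)$ is left ample, then $\sigma$ is an automorphism.
\end{theorem}

\begin{proof}
Let $d=\dim X$ and take $T$ from Lemma~\ref{lem:interpolation}. Since $T$ has $d+1$ elements, $\|g\|=\max_{t\in T}|g(t)|$ is a norm on the real polynomials of degree at most $d$. Choose a very ample sheaf $\Oh(1)$ that admits a nonzero map $\mc{L}\to\Oh(1)$; a high power of any ample sheaf will do. Put
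\[
\chi_n(t)=\chi\bigl(\mc{L}_n\otimes(\sigma^n)^*\Oh(t)\bigr).
\]
By Lemma~\ref{lem:hilbert}, this polynomial has degree $d$ and leading coefficient $c(\deg\sigma)^n$. By left ampleness, there is $n_0$ such that
\begin{equation}\label{eq:h0}
\chi_n(t)=\dim_k H^0\bigl(X,\mc{L}_n\otimes(\sigma^n)^*\Oh(t)\bigr)
\qquad\text{for } n\ge n_0,\ t\in T\cup\{1\}.
\end{equation}

For $t\le0$ there is a nonzero map $\Oh(t)\to\Oh_X$. A nonzero map of invertible sheaves on $X$ is injective, and it stays nonzero under pullback by the dominant maps $\sigma^n$. Hence we have injections
\[
\mc{L}_{n+1}\otimes(\sigma^{n+1})^*\Oh(t)\into\mc{L}_{n+1}
=\mc{L}_n\otimes(\sigma^n)^*\mc{L}\into\mc{L}_n\otimes(\sigma^n)^*\Oh(1).
\]
By \eqref{eq:h0}, it follows that $0\le\chi_{n+1}(t)\le\chi_n(1)$ for $t\in T$ and $n\ge n_0$. Lemma~\ref{lem:interpolation} now gives
\[
\|\chi_{n+1}\|\le\chi_n(1)\le\tfrac32\|\chi_n\|\qquad\text{for } n\ge n_0,
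\]
so $\|\chi_n\|=O((3/2)^n)$. The coefficient of $t^d$ is a linear functional on a finite-dimensional normed space, hence bounded. Therefore $c(\deg\sigma)^n=O((3/2)^n)$. The positive integer $\deg\sigma$ must be $1$, and Lemma~\ref{lem:degree one} applies.
\end{proof}

Note that left ampleness was used only for the $d+2$ invertible sheaves $\Oh(t)$ with $t\in T\cup\{1\}$, and that $T$ depends only on $d$.

On the right, Serre vanishing is all that is needed.

\begin{proposition}\label{prop:right}
Let $\sigma$ be a finite endomorphism of a projective integral scheme $X$. If $\mc{L}$ is ample and $\sigma^*\mc{L}\cong\mc{L}^{\otimes r}$ with $r\in\ZZ$, then $(\mc{B}_n)$ is right ample.
\end{proposition}

\begin{proof}
If $\dim X=0$ there is no higher cohomology. Otherwise $X$ contains a curve. Since $\sigma$ is finite, $\sigma^*\mc{L}$ is ample, so both $\mc{L}$ and $\mc{L}^{\otimes r}$ have positive degree on that curve. Thus $r\ge1$, and $\mc{L}_n\cong\mc{L}^{\otimes e_n}$ with $e_n=1+r+\dots+r^{n-1}\ge n$. For coherent $\mc{F}$, Serre's theorem \cite[Proposition~III.5.3]{h} says that $\mc{F}\otimes\mc{L}^{\otimes e}$ has no higher cohomology for $e\gg0$, which gives the claim.
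\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Ampleness and numerical equivalence}\label{sec:num}

In this section we prove the numerical forms of Theorem~\ref{thm:main}. Write $(\mc{M}.C)$ for the degree of an invertible sheaf $\mc{M}$ on an integral curve $C\subseteq X$. Let $\Num(X)$ be the Picard group modulo the sheaves of degree zero on all such curves. It is free of finite rank \cite[Theorem~1.4]{k1}, and $\sigma^*$ induces an endomorphism $P$ of it.

We use two classical theorems about a coherent sheaf $\mc{F}$ on a projective scheme $X$ over $k$.
\begin{itemize}
\item (Mumford \cite[Lecture~14]{m}.) If $\Oh(1)$ is very ample and $H^q(X,\mc{F}(-q))=0$ for all $q>0$, then $\mc{F}$ is globally generated. Hypothesis and conclusion are unchanged by extending $k$, so this holds over any field.
\item (Fujita \cite[Theorem~1]{f}; for arbitrary $k$, \cite[Theorem~1.5]{k1}.) If $\mc{L}$ is ample, there is $m_0$ such that $H^q(X,\mc{F}\otimes\mc{L}^{\otimes m}\otimes\mc{N})=0$ for all $q>0$, all $m\ge m_0$, and all invertible $\mc{N}$ of nonnegative degree on every integral curve.
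\end{itemize}

The first result is \cite[Corollary~4.13]{kr}, without its hypothesis of faithful flatness. It does not follow from Theorem~\ref{thm:left}, since an automorphism can have spectral radius greater than $1$ \cite[Example~3.9]{k}. As in \cite[Propositions~4.6 and~4.12]{kr}, we prove global generation and then take degrees on a curve; for the use of regularity, compare \cite{k2}. The saving comes from applying the resulting inequality to powers of $\mc{L}$ itself, which makes the exact growth of $P^n$ irrelevant.

\begin{proposition}\label{prop:left num}
Let $\sigma$ be a finite endomorphism of a projective scheme $X$, and let $\mc{L}$ be invertible. If $(\mc{B}_n)$ is left ample, then every eigenvalue $\lambda$ of $P$ satisfies $|\lambda|\le1$.
\end{proposition}

\begin{proof}
Fix a very ample $\Oh(1)$. Let $\mc{M}$ be invertible and put $\mc{M}_n=\mc{L}_n\otimes(\sigma^n)^*\mc{M}$. Apply left ampleness to the sheaves $\mc{M}(-q)$ with $1\le q\le\dim X$. By the projection formula, $\sigma^n_*\mc{M}_n$ satisfies the hypothesis of Mumford's theorem for $n\gg0$, so it is globally generated. As $\sigma^n$ is affine, $\mc{M}_n$ is globally generated too, and hence has nonnegative degree on every curve.

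Fix an integral curve $C$ and put $s_n=(\mc{L}_n.C)$. Applying the above to $\mc{M}$ and to $\mc{M}^{-1}$ gives
\begin{equation}\label{eq:curve}
|(P^n\mc{M}.C)|\le s_n\qquad\text{for } n\gg0.
\end{equation}
For a positive integer $m$, the case $\mc{M}=\mc{L}^{\otimes m}$ yields
\[
s_{n+1}=s_n+(P^n\mc{L}.C)\le(1+1/m)\,s_n\qquad\text{for } n\gg0.
\]
So by \eqref{eq:curve} and linearity, $(P^nv.C)=O((1+1/m)^n)$ for all $v\in\Num(X)\otimes\CC$.

Now let $v$ be an eigenvector for $\lambda$. By the definition of $\Num(X)$, curves span the dual of $\Num(X)\otimes\QQ$, so we may choose $C$ with $(v.C)\ne0$. Since $(P^nv.C)=\lambda^n(v.C)$, we get $|\lambda|\le1+1/m$ for every $m$.
\end{proof}

The second result is \cite[Proposition~4.14]{kr}. Here the argument is essentially the known one, with Fujita's theorem used as in \cite[Proposition~2.3]{k}.

\begin{proposition}\label{prop:right num}
Let $\sigma$ be a finite endomorphism of a projective integral scheme $X$. If $\mc{L}$ is ample and its class is an eigenvector of $P$, then $(\mc{B}_n)$ is right ample.
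\end{proposition}

\begin{proof}
We may assume that $X$ contains an integral curve $C$. Let $r$ be the eigenvalue. Each $(\sigma^n)^*\mc{L}$ is ample, so $r^n(\mc{L}.C)$ is a positive integer for all $n\ge0$. Thus $r$ is a positive rational number whose powers have bounded denominators, that is, a positive integer. It follows that $\mc{L}_n\cong\mc{L}^{\otimes e_n}\otimes\mc{N}_n$, where $e_n=1+r+\dots+r^{n-1}\ge n$ and $\mc{N}_n$ has degree zero on every curve. Now apply Fujita's theorem.
\end{proof}

\section{The Frobenius endomorphism}\label{sec:frob}

We close with an example in which flatness can fail. Let $X$ be a projective integral scheme of dimension $d>0$ over $\mathbb{F}_p$, and let $\sigma$ be its Frobenius endomorphism. Then $\sigma$ is finite, it is not an automorphism, and $\sigma^*\mc{L}\cong\mc{L}^{\otimes p}$. By Theorem~\ref{thm:main}, every ample $\mc{L}$ gives a sequence that is right ample but not left ample. By Kunz's theorem \cite{ku}, $\sigma$ is flat only when $X$ is regular. So for singular $X$ the failure of left ampleness is not covered by \cite[Corollary~4.13]{kr}.

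For $X=\mathbb{P}^d$ and $\mc{L}=\Oh(1)$, as in \cite[Section~5]{kr}, the failure can be seen directly. With $e_n=(p^n-1)/(p-1)$ we have
\[
\mc{L}_n\otimes(\sigma^n)^*\Oh(t)\cong\Oh(e_n+p^nt),
\qquad
\chi_n(t)=\binom{e_n+p^nt+d}{d}.
\]
The leading coefficient of $\chi_n$ is $p^{nd}/d!$. At $t=-2$ the twist $e_n-2p^n$ is at most $-p^n-1$, so $H^d(X,\mc{B}_n\otimes\Oh(-2))\ne0$ as soon as $p^n\ge d$.

\end{document}
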